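\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand\mc{\mathcal}
\newcommand\wt{\widetilde}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\M{\mathfrak M}
\newcommand\bl{\boldsymbol\lambda}
\newcommand\bo{\boldsymbol\omega}
\newcommand\conv{\mathrm{Conv}}
\newcommand\Wt{\mathrm{Wt}}
\newcommand\Hom{\mathrm{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Weight polytopes]{Weight polytopes, triangulations\\ and the Koszul property}
\author{Claude}
\date{Autonomous unpublished manuscript}

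\begin{document}

\begin{abstract}
Let $\mc P_\la$ be the convex hull of the Weyl group orbit of a dominant weight $\la$. We prove that, for every finite crystallographic root system and every $\la$, the polytope $\mc P_\la$ has a regular unimodular triangulation and its toric ideal has a quadratic Gr\"obner basis. In particular, the closure of a general torus orbit in any flag variety $G/P\subseteq\mathbb P(V_\la)$ has a Koszul coordinate ring. Both results hold for arbitrary Cayley sums of weight polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a finite crystallographic root system with Weyl group $W$ and root lattice $Q$, and let $\la$ be a dominant weight. The \emph{weight polytope} $\mc P_\la$ is the convex hull of $W\la$. We regard it as a lattice polytope with respect to $\la+Q$, so that its lattice points are the weights of the irreducible representation $V_\la$. Permutohedra, hypersimplices and half-cubes are weight polytopes. So is the root polytope $\conv(\Phi)$ of an irreducible $\Phi$, for which $\la$ is the highest root.

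Unimodular triangulations of the root polytopes of types $A$, $C$ and $D$ appear in \cite{ABHPS}. Cellini and Marietti \cite{CM} described triangulations of types $A$ and $C$ through the abelian ideals of a Borel subalgebra, and Cellini \cite{Ce} later triangulated the facets of the root polytope in all types. These constructions start from the boundary and take cones from the origin. This gives unimodular simplices only if every facet has lattice distance $1$ from the origin, while in type $E_8$ the distances are $2$ and $3$.

For general $\la$ less is known. Payne \cite[\S1]{Pa} raised the questions of the Koszul property and of regular unimodular triangulations for lattice polytopes whose edges are parallel to roots, a class that includes the weight polytopes. Gashi and Schedler \cite{GS} proved that the toric ideal is generated by quadrics for their \emph{special ample} polytopes, among which are the $\mc P_\la$ with $\la$ regular. They asked whether these polytopes are Koszul, and showed that the splitting method of \cite{Pa} fails for them except in small rank. In type $A$, Backman and Liu \cite{BL} constructed regular unimodular triangulations for the whole of Payne's class. For other types, the triangulations of \cite{DSW} and the subdivisions of \cite{KSS} use only the vertices of $\mc P_\la$, so in general they are not unimodular.

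We answer both questions for all weight polytopes. \emph{For every $\Phi$ and every $\la$, the polytope $\mc P_\la$ has a regular unimodular triangulation} (Theorem \ref{main1}), \emph{and its toric ideal has a quadratic Gr\"obner basis, so that $\mc P_\la$ is Koszul} (Theorem \ref{main2}). We prove both statements for Cayley sums of weight polytopes. Neither extends to all polytopes with edges parallel to roots (Remark \ref{limits}).

The two proofs are independent. The triangulation is built by induction on the rank. We cut the Cayley sum of the fundamental weight polytopes into pieces that are faces of a single Cayley sum for a maximal parabolic subsystem. The pieces carry the right lattice because of a property of antichains of roots. In types $A$, $B$, $D$, $E_6$ and $E_7$ these antichains lie in one of the principal maximal abelian ideals of \cite{CM}. In the other types there is exactly one cell of index $2$, which we subdivide. The heights that we use were suggested by the degenerations in \cite{KSS}.

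For the Gr\"obner basis we have to single out one way of writing a given weight as a sum of lattice points of $\mc P_\la$, by a condition on pairs of summands. We use a torus action on a Nakajima quiver variety. Since the variety is connected, exactly one fixed component has no negative tangent weights, and the tangent space at a fixed point is a sum of terms indexed by pairs of summands. The geometric facts are due to Nakajima \cite{Na1,Na2} and Crawley-Boevey \cite{CB}, and the argument resembles Kac's characterization of the canonical decomposition of a dimension vector \cite{Kac}.

Section \ref{pre} collects notation and known results. In Section \ref{anti} we prove the lemmas on antichains and state the two theorems. They are proved in Sections \ref{tri} and \ref{toric}. Section \ref{remarks} treats flag triangulations and torus orbit closures.

\section{Preliminaries}\label{pre}

We write $[n]=\{1,\dots,n\}$, and $\N$ contains $0$. A sublattice is \emph{saturated} if the quotient by it is torsion free.

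\subsection{Root systems}
Let $\Phi$ be a finite reduced crystallographic root system, possibly reducible, spanning a Euclidean space $E$ with scalar product $(-,-)$. Numbering and coordinates for the irreducible systems are those of \cite{Bou}. We use the following notation.

\medskip
\begin{tabular}{ll}
$\Pi=\{\al_1,\dots,\al_n\}$ & the simple roots,\\
$\omega_i$, $\breve\omega_i$ & the fundamental weights and coweights,\\
$c_i(x)=(x,\breve\omega_i)$ & the coordinates of $x$ with respect to $\Pi$,\\
$\theta$, $m_i=c_i(\theta)$ & the highest root and its coordinates ($\Phi$ irreducible),\\
$W\langle\Gamma\rangle$ & the group generated by the reflections $s_\ga$, $\ga\in\Gamma$.
\end{tabular}
\medskip

We write $x\le y$ if $y-x\in\N\Pi$.

\subsection{Weight polytopes}\label{wp}
For a dominant weight $\la$, let $\Wt(\la)=\mc P_\la\cap(\la+Q)$. The following facts are standard. All $x\in\Wt(\la)$ satisfy $x\le\la$, and every dominant weight $x\le\la$ belongs to $\Wt(\la)$. We have $\mc P_\la+\mc P_\mu=\mc P_{\la+\mu}$. If $\zeta\in E$ is dominant, the maximum of $(\zeta,-)$ on $W\la$ is attained exactly on $W\langle\Pi\cap\zeta^\perp\rangle\la$.

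For a sequence $\bl=(\la_1,\dots,\la_d)$ of dominant weights, we set
\begin{align*}
\Lambda(\bl)&=\Big\{(y,x)\in\Z^d\times E\ \Big|\ x\in\sum_a y_a\la_a+Q\Big\},\\
\mc A(\bl)&=\{(e_a,x)\mid a\in[d],\ x\in\Wt(\la_a)\}\subseteq\Lambda(\bl),
\end{align*}
where $e_1,\dots,e_d$ is the standard basis of $\Z^d$. The convex hull of $\mc A(\bl)$ is the \emph{Cayley sum} of the $\mc P_{\la_a}$, and $\mc A(\bl)$ is its set of lattice points. For $d=1$ we recover $\mc P_{\la_1}$. We put $\bo=(\omega_1,\dots,\omega_n)$.

The \emph{toric ideal} of $\mc A(\bl)$ over a field $\Bbbk$ is the kernel of the homomorphism from $\Bbbk[X_p\mid p\in\mc A(\bl)]$ to the group algebra of $\Lambda(\bl)$ that sends $X_p$ to $p$. We denote the quotient by $\Bbbk[\bl]$. If the toric ideal has a quadratic Gr\"obner basis, then $\Bbbk[\bl]$ is Koszul (see \cite[\S2]{Pa}).

\subsection{Triangulations}
A \emph{configuration} is a finite family $\mc A$ of vectors of a lattice $\Lambda$, possibly with repetitions, contained in an open half-space. A \emph{cell} of a height function $h\colon\mc A\to\R$ is a subfamily $\{p\mid f(p)=h(p)\}$, where $f$ is a real linear form with $f\le h$ on $\mc A$. The cones on the cells subdivide the cone on $\mc A$, and each maximal cell has the same linear span as $\mc A$. Adding a linear form to $h$ does not change the cells.

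We call $h$ \emph{unimodular} if every cell is part of a $\Z$-basis of $\Lambda$. For $\mc A(\bl)$, this means that the cells form a regular unimodular triangulation of the Cayley sum. A collection of sets is \emph{flag} if a set $S$ is contained in one of its members whenever every subset of $S$ with at most two elements is. We call $h$ flag if its collection of cells is flag.

We need three known facts. For the first two see \cite[Chapter 2]{DRS}, and for the third see \cite{DHZ} and \cite[\S2.2]{HPPS}.
\begin{enumerate}
\item[(T1)] For small $\epsilon>0$, the cells of $h+\epsilon h'$ are the cells of the restrictions of $h'$ to the cells of $h$. If $h'$ is generic, they are linearly independent.
\item[(T2)] Suppose that the cells of $h$ are linearly independent, and let $q$ be a linear combination, with positive coefficients, of the elements of a cell $\tau$. Then $h$ extends to $\mc A\cup\{q\}$ in such a way that each maximal cell $C\supseteq\tau$ is replaced by the cells $(C\setminus\{p\})\cup\{q\}$, $p\in\tau$, and the other maximal cells are unchanged.
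\item[(T3)] Let $\mc P$ be a lattice polytope with a regular unimodular flag triangulation, and let $u$ be an integral affine function that is nonnegative on $\mc P$. Then $\{(x,t)\mid x\in\mc P,\ 0\le t\le u(x)\}$ also has such a triangulation.
\end{enumerate}

\subsection{Quiver varieties}
In this subsection $\Phi$ is simply laced. We write $i\sim j$ for adjacent nodes of the Dynkin diagram, and fix signs $\varepsilon_{ij}=-\varepsilon_{ji}$ for them. For $[n]$-graded complex vector spaces $U,V$, let
$$
\Hom_0(U,V)=\bigoplus_i\Hom(U_i,V_i),\qquad
\Hom_1(U,V)=\bigoplus_{i\sim j}\Hom(U_j,V_i).
$$
Given a dominant weight $\la$ and $x\le\la$, choose $D$ and $V$ with $\dim D_i=(\la,\al_i^\vee)$ and $\dim V_i=c_i(\la-x)$. Consider the triples $P=(B,\imath,\jmath)$ in $\Hom_1(V,V)\oplus\Hom_0(D,V)\oplus\Hom_0(V,D)$ such that
\begin{equation}\label{moment}
\sum_{j\sim i}\varepsilon_{ij}B_{ij}B_{ji}+\imath_i\jmath_i=0\qquad\text{for all }i\in[n].
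\end{equation}
The group $G_V=\prod_i GL(V_i)$ acts on them by $gP=(gBg^{-1},g\imath,\jmath g^{-1})$. A triple is \emph{stable} if the image of $\imath$ generates $V$ under the maps $B_{ij}$. The \emph{quiver variety} $\M(\la,x)$ is the set of orbits of stable solutions of \eqref{moment}. (Nakajima uses the dual stability condition. Transposition identifies the two versions.)

\begin{enumerate}
\item[(Q1)] $G_V$ acts freely on the stable solutions, and $\M(\la,x)$ is a smooth variety. It is the GIT quotient for the character $\det$. Thus it is projective over the affine quotient, and for some $r>0$ it is embedded in a projective space by polynomials $f$ with $f(gP)=\det(g)^rf(P)$ \cite[\S3]{Na1}.
\item[(Q2)] $\M(\la,x)$ is nonempty if and only if $x\in\Wt(\la)$ \cite[\S10]{Na1}, and it is then connected \cite[\S1]{CB}.
\item[(Q3)] The tangent space at $P$ is the middle cohomology of
$$
\Hom_0(V,V)\to\Hom_1(V,V)\oplus\Hom_0(D,V)\oplus\Hom_0(V,D)\to\Hom_0(V,V),
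$$
where the maps are the differentials of the action and of \eqref{moment} \cite[\S3]{Na1}.
\item[(Q4)] Let $\la=\la_1+\dots+\la_d$ with $\la_a$ dominant, and write accordingly $D=\bigoplus_aD^a$. Let $(\C^*)^d$ scale the summands $D^a$. Direct sum of triples identifies its fixed locus with the disjoint union of the products $\prod_a\M(\la_a,x_a)$, over $x_1+\dots+x_d=x$ \cite[\S3]{Na2}.
\end{enumerate}

\section{Antichains in principal ideals and the main results}\label{anti}

Until the statement of the theorems, $\Phi$ is irreducible, and we regard $C_2$ as $B_2$. We set
$$
k=1\ \text{ in types }A_n,B_n,C_n,D_n,F_4,\qquad k=n\ \text{ in types }E_6,E_7,E_8,G_2,
$$
and call $c_k(x)$ the \emph{level} of $x$. In types $A_n,B_n,D_n,E_6,E_7$ we have $m_k=1$, and the roots of level $1$ form the maximal abelian ideal generated by $\al_k$ \cite[\S5]{CM}. In the remaining types $m_k=2$ and $\breve\omega_k=\theta^\vee$, so that $\theta$ is the only root of level $2$.

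Let $\Pi'=\Pi\setminus\{\al_k\}$, and let $\Phi'$, $W'$, $Q'$ be the corresponding subsystem, Weyl group and root lattice. We call $\zeta\in E$ \emph{admissible} if $(\zeta,\al)\ge1$ for all $\al\in\Pi'$, and we put
$$
\Phi_\zeta=\Phi\cap\zeta^\perp,\qquad J_\zeta=\{\al\in\Pi'\mid(\zeta,\al)=1\}.
$$
We denote by $\zeta_0$ the vector in the span of $\Pi'$ with $(\zeta_0,\al)=1$ for all $\al\in\Pi'$.

\begin{lem}\label{types}
Let $\zeta$ be admissible. Either the positive roots of $\Phi_\zeta$ have level $1$ and are pairwise orthogonal, or $m_k=2$ and $\Phi_\zeta$ is of type $A_1$ or $A_2$ with highest root $\theta$.
\end{lem}

\begin{proof}
No root of $\Phi_\zeta$ has level $0$, so its roots of level $1$ are simple in $\Phi_\zeta$. If all its positive roots are simple, they are pairwise orthogonal. If it has a root of level $2$, this root is $\theta$. No root of $\Phi_\zeta$ is then orthogonal to $\theta$, so $\Phi_\zeta$ is irreducible, and $\theta$ is its only positive root that may fail to be simple.
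\end{proof}

\begin{lem}\label{basis}
Let $\zeta$ be admissible, let $\Gamma\subseteq\Phi_\zeta$ consist of roots of level $1$, and let $J\subseteq J_\zeta$. If $\Gamma\cup J$ is a basis of $E$, then it is a $\Z$-basis of $Q$.
\end{lem}

\begin{proof}
Let $r=|\Gamma|$ and $K=\{i\ne k\mid\al_i\notin J\}$, so that $|K|=r-1$. The index of $\Z(\Gamma\cup J)$ in $Q$ is
$$
\Delta=\big|\det\big(c_i(\ga)\big)_{\ga\in\Gamma,\ i\in K\cup\{k\}}\big|,
$$
and it suffices to show that $\Delta\le1$. The column $k$ consists of ones. Hence $\Delta=1$ if $r=1$, while $\Delta=|c_i(\ga-\ga')|$ if $\Gamma=\{\ga,\ga'\}$ and $K=\{i\}$.

For distinct $\ga,\ga'\in\Gamma$, write $v=\ga-\ga'=v_+-v_-$, where $v_\pm\in\N\Pi'$ have disjoint supports. Since $(\zeta,v_+)=(\zeta,v_-)$, both $v_+$ and $v_-$ are nonzero, so $\Gamma$ is an antichain. The same equality shows that
\begin{equation}\label{forced}
\text{if $v_-=\al_i$ and $v_+\notin\Pi'$, then $(\zeta,\al_i)\ge2$, and hence $i\in K$.}
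\end{equation}

In types $A_n,B_n,C_n,G_2$ the roots of level $1$ form a chain, so $r=1$. In type $D_n$ there is a single incomparable pair, with difference $\al_n-\al_{n-1}$, so $\Delta\le1$. In type $F_4$ the roots of level $1$, written by their coordinates, form the two chains
\begin{gather*}
1000,\ 1100,\ 1110,\ 1120,\ 1220,\ 1221,\ 1231,\ 1232,\ 1242,\ 1342;\\
1111,\ 1121,\ 1122,\ 1222.
\end{gather*}
Thus $r\le2$. Up to sign, the differences of incomparable pairs are $\al_3-\al_4$, $\al_2-\al_4$, $\al_2+\al_3-\al_4$ and $2\al_4-\al_2$. In the last case $K=\{2\}$ by \eqref{forced}. In all cases $\Delta\le1$.

Now let $\Phi$ be of type $E_n$, with roots of squared length $2$. The lattice $Q'$ is even, and its vectors of squared length $2$ are the roots of $\Phi'$. We have
\begin{equation}\label{norm}
|v|^2=|v_+|^2+|v_-|^2+2b,\qquad b=-(v_+,v_-)\ge0,
\end{equation}
and $b=0$ if and only if the supports of $v_+$ and $v_-$ are orthogonal. Lemma \ref{types} leaves two cases.

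\emph{The roots of $\Gamma$ are pairwise orthogonal.} Bessel's inequality gives $r/2\le|\breve\omega_n|^2$, and $|\breve\omega_n|^2$ equals $4/3$, $3/2$, $2$ for $n=6,7,8$. If $r=4$, then $n=8$ and $\theta=\breve\omega_8$ lies in the span of $\Gamma$, hence in $\Phi_\zeta$, contrary to Lemma \ref{types}. So $r\le3$. For every pair in $\Gamma$ we have $|v|^2=4$, so by \eqref{norm} $v_+$ and $v_-$ are roots with orthogonal supports.

Call a pair \emph{wide} if $|c_i(v)|\ge2$ for some $i$. If no pair is wide, each column of our matrix takes at most two values, which are consecutive. Since $r\le3$, after adding a multiple of the column $k$ and possibly changing sign, each column indexed by $K$ becomes a standard basis vector or zero. Hence $\Delta\le1$.

Suppose that some pair is wide, say with a coordinate of $v_+$ at least $2$. The support of $v_+$ is not of type $A$, so it contains $\al_2,\al_3,\al_4,\al_5$. A root of $\Pi'$ orthogonal to these exists only for $n=8$, and it is $\al_7$. Thus $v_-=\al_7$, and $7\in K$ by \eqref{forced}. If $r=2$, we get $\Delta=1$. Let $r=3$ and $K=\{7,i\}$. The roots of $\Phi'$, which is of type $E_7$, satisfy $|c_7|\le1$. Therefore $c_7$ takes exactly two values on $\Gamma$, and they are consecutive. Let $\ga_1,\ga_2$ be the two roots with the same value. Then $\Delta=|c_i(\ga_1-\ga_2)|$. We have just seen that $c_7(v)\ne0$ for every wide pair, so $\{\ga_1,\ga_2\}$ is not wide and $\Delta\le1$.

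\emph{We have $n=8$ and $\Gamma=\{\ga,\theta-\ga\}$.} Then $v=2\ga-\theta$ satisfies $|v|^2=6$, and $(v,\al)\in\{0,\pm2\}$ for all $\al\in\Phi'$. By \eqref{norm}, after possibly exchanging the two roots, $v_-$ is a root. From $(v,v_-)=-2-b$ we get $b=0$. Choose $\al_i$ in the support of $v_-$ with $(v_-,\al_i)>0$. The number $(v_-,\al_i)=-(v,\al_i)$ is even, so $v_-=\al_i$. As $|v_+|^2=4$, \eqref{forced} gives $K=\{i\}$, and $\Delta=1$.
\end{proof}

When $m_k=2$, let $J_0=\{\al_i\mid m_i\text{ is odd}\}$. In types $C_n,E_8,F_4,G_2$ this set is, respectively, $\{\al_n\}$, $\{\al_2,\al_5,\al_7\}$, $\{\al_2\}$, $\{\al_1\}$. Thus $J_0\subseteq\Pi'$, the roots of $J_0\cup\{\theta\}$ are pairwise orthogonal, and
$$
\eta=\frac12\Big(\theta+\sum_{\al\in J_0}\al\Big)
$$
is an element of $Q$ of level $1$.

\begin{lem}\label{odd}
Assume that $m_k=2$. Then $\Phi_{\zeta_0}=\{\pm\theta\}$. Moreover, for each $\al\in J_0$, the vector $\al-\theta$ is a sum of two roots on which $(\zeta_0,-)$ is positive.
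\end{lem}

\begin{proof}
We have $(\zeta_0,\theta)=0$ and $(\zeta_0,\eta)=|J_0|/2\notin\Z$. Every root of level $1$ lies in $\eta+Q'$, so it is not orthogonal to $\zeta_0$. This proves the first assertion.

In types $C_n,F_4,G_2$ the vector $\frac12(\theta-\al)$ is a root: it is $\al_1+\dots+\al_{n-1}$, $\al_1+\al_2+2\al_3+\al_4$, $\al_1+\al_2$, respectively. We take its opposite twice. In type $E_8$, write $J_0=\{\al,\be,\be'\}$. The two vectors $\frac12(\al-\theta\pm(\be-\be'))$ lie in $Q$ and have squared length $2$, so they are roots. On all these roots $(\zeta_0,-)$ equals $1/2$.
\end{proof}

We now state our main results. In both, $\Phi$ is any finite crystallographic root system and $\bl$ is any finite sequence of dominant weights.

\begin{thm}\label{main1}
The configuration $\mc A(\bl)$ has a unimodular height function. In particular, every weight polytope has a regular unimodular triangulation.
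\end{thm}

\begin{thm}\label{main2}
Over any field $\Bbbk$, the toric ideal of $\mc A(\bl)$ has a Gr\"obner basis of quadratic binomials. In particular, $\Bbbk[\bl]$ is Koszul.
\end{thm}

\section{Triangulation of $\mc P_\la$}\label{tri}

We shall move triangulations from one configuration to another by the following lemma. Let $\wt{\mc A}\subseteq\wt\Lambda$ and $\mc A\subseteq\Lambda$ be configurations. Let $\pi\colon\wt\Lambda\to\Lambda$ be a homomorphism such that $\pi(\wt{\mc A})$ is contained in $\mc A$ and spans the same cone. Given a real linear form $\ell$ on $\wt\Lambda$, a \emph{lower face} is a set
$$
F=\{p\in\wt{\mc A}\mid f(\pi p)=\ell(p)\},
$$
where $f$ is a linear form on $\Lambda$ with $f\circ\pi\le\ell$ on $\wt{\mc A}$.

\begin{lem}\label{transfer}
Suppose that $\wt{\mc A}$ has a unimodular height function $\wt h$, and that each lower face lies in a sublattice $L\subseteq\wt\Lambda$ that $\pi$ maps injectively onto a saturated sublattice of $\Lambda$. Then $\mc A$ has a unimodular height function. It can be chosen flag if $\wt h$ and the collection of lower faces are flag.
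\end{lem}

\begin{proof}
Give the family $(\pi p)_{p\in\wt{\mc A}}$ the heights $\ell(p)+\epsilon\wt h(p)$. By (T1) and the injectivity of $\pi$ on the sublattices $L$, its cells are the cells of the restrictions of $\wt h$ to the lower faces. A lower face is the zero set of the nonnegative linear form $\ell-f\circ\pi$. Subtracting large multiples of this form, we see that these cells are exactly the cells of $\wt h$ contained in some lower face.

Such a cell is linearly independent and generates a saturated sublattice of $L$. Its image is therefore part of a basis of $\Lambda$. The statement on flagness also follows from this description of the cells. To obtain a function on $\mc A$, take the least height in each fibre of $\pi$, and give any remaining element a height so large that it lies in no cell.
\end{proof}

We first reduce to the fundamental weights.

\begin{pro}\label{fund}
If $\mc A(\bo)$ has a unimodular height function $h$, then so does every $\mc A(\bl)$. If $h$ is flag, the latter can be chosen flag.
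\end{pro}

\begin{proof}
Write $p=(e_{j(p)},x(p))$ for $p\in\mc A(\bo)$. For $y\in\Z^d$, define $b(y)\in\Z^n$ by $\sum_ay_a\la_a=\sum_jb_j(y)\omega_j$. Let
$$
\wt\Lambda=\Big\{(y,z)\in\Z^d\times\Z^{\mc A(\bo)}\ \Big|\ \sum_{j(p)=j}z_p=b_j(y)\text{ for all }j\Big\},
$$
and let $\wt{\mc A}$ consist of its elements $(e_a,z)$ with $z\ge0$. These are the lattice points of the polytope given by $y\ge0$, $z\ge0$, $\sum_a y_a=1$. Order the coordinates $z_p$ with $j(p)=j$, and eliminate the last one. Each of the others ranges between $0$ and $b_j(y)$ minus the sum of the preceding ones. So the polytope arises from a unimodular simplex by repeating the construction in (T3), and $\wt{\mc A}$ has a unimodular flag height function.

Put $\pi(y,z)=(y,\sum_pz_px(p))$ and $\ell(y,z)=\sum_pz_ph(p)$. Then $\pi(\wt{\mc A})$ lies in $\mc A(\bl)$ and contains all the $(e_a,w\la_a)$, $w\in W$. Consider the lower face $F$ given by $f(y,x)=t\cdot y+(\xi,x)$. Let $C$ be the set of those $p$ that minimize $h(p)-(\xi,x(p))$ among the points with the same $j(p)$. It is a cell of $h$. For fixed $a$, the form $\ell-f\circ\pi$ is minimal exactly at the points $(e_a,z)$ with $z$ supported in $C$. Hence $F$ lies in
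$$
L=\{(y,z)\in\wt\Lambda\mid z\text{ is supported in }C\}.
$$
If $(y,z)\in L\otimes\R$ has image $(y,x)$, then $\sum_{p\in C}z_p\,p=(b(y),x)$. As $C$ is part of a basis of $\Lambda(\bo)$, this determines $z$, and $z$ is integral whenever $(y,x)\in\Lambda(\bl)$. Thus Lemma \ref{transfer} applies.

Every maximal cell $C$ of $h$ arises from some $\xi$, and $t$ can be chosen so that $F=\wt{\mc A}\cap L$. So a set of points $(e_a,z)$ lies in a lower face if and only if the union of the supports of the $z$ lies in a cell of $h$. If $h$ is flag, so is the collection of lower faces.
\end{proof}

Now let $\Phi$ be irreducible, with the notation of Section \ref{anti}. We call $\mu\in E$, and also $(e_j,\mu)$, \emph{$\Pi'$-dominant} if $(\mu,\al)\ge0$ for all $\al\in\Pi'$. In $\Lambda(\bo)$ we consider the sets
$$
\mc D_0=\{(e_j,\mu)\mid j\in[n],\ \mu\in W\omega_j\text{ is $\Pi'$-dominant}\},\qquad
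\mc R=\{(0,-\al)\mid\al\in\Pi'\}.
$$

\begin{pro}\label{key}
There is a set $\mc D$ of $\Pi'$-dominant points, with $\mc D_0\subseteq\mc D\subseteq\mc A(\bo)$, such that the configuration $\mc D\cup\mc R$ has a unimodular height function.
\end{pro}

\begin{proof}
The configuration $\mc D_0\cup\mc R$ spans $\R^n\times E$, since it contains $\mc R$, the points $(e_j,\omega_j)$, and $(e_k,\omega_k-\al_k)$. Let $h_0$ be $0$ on $\mc D_0$ and $-1$ on $\mc R$. Consider the cell of $h_0$ given by $f(y,x)=t\cdot y+(\zeta,x)$. The vector $\zeta$ is admissible, and $(0,-\al)$ lies in the cell if and only if $\al\in J_\zeta$. If $(e_j,\mu)$ lies in the cell, then $\mu$ maximizes $(\zeta,-)$ among the $\Pi'$-dominant elements of $W\omega_j$. Since $\zeta$ is $\Pi'$-dominant, $\mu$ maximizes it on all of $W\omega_j$.

Choose $u\in W$ with $u^{-1}\zeta$ dominant, and let $I=\Pi\cap(u^{-1}\zeta)^\perp$. Then $uI$ is a simple system of $\Phi_\zeta$, and the set of maximizers in $W\omega_j$ is $uW\langle I\rangle\omega_j$. By Lemma \ref{types}, the components of $I$ have type $A_1$ or $A_2$. So this set has one, two or three elements, according to whether $\al_j$ lies outside $I$, in a component $A_1$, or in a component $A_2$. In each case the difference of two distinct elements is a root of $\Phi_\zeta$.

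Let $h$ be a small generic perturbation of $h_0$, and let $C$ be a maximal cell of $h$. By (T1), $C$ is a basis of $\R^n\times E$ contained in a cell of $h_0$ as above. For each $j$, choose a point $(e_j,\mu_j)\in C$ and subtract it from the other points of $C$ with first component $e_j$. This shows that the index of $\Z C$ in $\Lambda(\bo)$ equals the index of $\Z(\Gamma\cup J)$ in $Q$, where $\Gamma$ is a set of positive roots of $\Phi_\zeta$, $J\subseteq J_\zeta$, and $\Gamma\cup J$ is a basis of $E$.

If all roots of $\Gamma$ have level $1$, the index is $1$ by Lemma \ref{basis}. So for $m_k=1$ we can take $\mc D=\mc D_0$. Let $m_k=2$. If $\Gamma=\{\ga,\theta\}$, we replace $\theta$ by $\theta-\ga$ and again get index $1$. By Lemma \ref{types}, the only case left is $\Gamma=\{\theta\}$ and $J=\Pi'$, where the index is $2$. This case forces $\zeta=\zeta_0$. By Lemma \ref{odd}, the maximal cell of $h_0$ given by $\zeta_0$ has exactly $2n$ elements. Hence there is exactly one maximal cell $C_0$ of $h$ that is not a $\Z$-basis.

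The cell $C_0$ contains $\mc R$ and two points $(e_j,\mu^+)$, $(e_j,\mu^-)$ with $\mu^+-\mu^-=\theta$. Let
$$
\tau=\{(e_j,\mu^+),(e_j,\mu^-)\}\cup\{(0,-\al)\mid\al\in J_0\},\qquad
q=\frac12\sum_{p\in\tau}p=(e_j,\mu^+-\eta).
$$
Since $q\in\Lambda(\bo)$, no $\Z$-basis contains $\tau$, so $C_0$ is the only maximal cell containing $\tau$. We add $q$ by (T2). Each new maximal cell has half the determinant of $C_0$, so the resulting height function is unimodular.

It remains to show that $q$ is a $\Pi'$-dominant point of $\mc A(\bo)$. Since $\mu^+$ maximizes $(\zeta_0,-)$ on its $W$-orbit, $(\mu^+,\ga)\ge0$ for each root $\ga$ with $(\zeta_0,\ga)>0$. Also $(\mu^+,\theta)>0$, because $|\mu^+|=|\mu^+-\theta|$. For $\al\in J_0$, Lemma \ref{odd} now gives $(\mu^+,\al)\ge(\mu^+,\theta)>0$, whence
$$
(\mu^+,\al^\vee)\ge1=(\eta,\al^\vee).
$$
For $\al\in\Pi'\setminus J_0$ we have $(\eta,\al)\le0$. Thus $\mu^+-\eta$ is $\Pi'$-dominant. Finally, $\bar\mu=\frac12(\mu^++\mu^-)$ lies in $\mc P_{\omega_j}$, and $(\bar\mu,\al^\vee)\ge1$ for $\al\in J_0$. Hence $\mu^+-\eta=\bar\mu-\frac12\sum_{\al\in J_0}\al$ lies in the box $\conv(W\langle J_0\rangle\bar\mu)\subseteq\mc P_{\omega_j}$. We can therefore take $\mc D=\mc D_0\cup\{q\}$.
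\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We use induction on the rank. In rank $0$, $\mc A(\bl)$ is a basis of $\Lambda(\bl)$. In general, by Proposition \ref{fund}, it suffices to treat $\mc A(\bo)$. The configurations of the irreducible components of $\Phi$ lie in complementary summands of $\Lambda(\bo)$, and their union is $\mc A(\bo)$. So we may assume that $\Phi$ is irreducible.

Let $\mc D$ and $h$ be given by Proposition \ref{key}. Adding a linear form, we may assume that $h=0$ on $\mc R$. Write $g=(e_{j(g)},\mu_g)$ for $g\in\mc D$, and let
\begin{align*}
\wt\Lambda&=\Big\{(y,x)\in\Z^{\mc D}\times E\ \Big|\ x\in\sum_gy_g\mu_g+Q'\Big\},\\
\wt{\mc A}&=\{(e_g,x)\in\wt\Lambda\mid g\in\mc D,\ x\in\conv(W'\mu_g)\}.
\end{align*}
Projecting $x$ orthogonally to the span of $\Phi'$ identifies $\wt{\mc A}\subseteq\wt\Lambda$ with the configuration of a sequence of dominant weights of $\Phi'$. By induction, $\wt{\mc A}$ has a unimodular height function.

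Put $\pi(y,x)=(\sum_gy_ge_{j(g)},x)$ and $\ell(y,x)=\sum_gy_gh(g)$. Then $\pi(\wt{\mc A})$ lies in $\mc A(\bo)$. It contains all the $(e_j,w\omega_j)$, because $\mc D\supseteq\mc D_0$. Let $F$ be the lower face given by $f(y,x)=t\cdot y+(\xi,x)$. The group $W'$ acts on both lattices, commutes with $\pi$, and preserves $\wt{\mc A}$ and $\ell$. So we may assume that $\xi$ is $\Pi'$-dominant. Then $f\le h$ on $\mc D\cup\mc R$. Write the corresponding cell as
$$
C=S\cup\{(0,-\al)\mid\al\in J\},\qquad S\subseteq\mc D,\quad J=\Pi'\cap\xi^\perp.
$$
A point $(e_g,x)\in\wt{\mc A}$ has $x=\mu_g-\sum_{\al\in\Pi'}n_\al\al$ with $n_\al\in\N$, and
$$
(\ell-f\circ\pi)(e_g,x)=h(g)-f(g)+\sum_{\al\in\Pi'}n_\al(\xi,\al).
$$
Therefore
\begin{equation}\label{lower}
F=\{(e_g,x)\in\wt{\mc A}\mid g\in S,\ x\in\mu_g-\N J\}.
\end{equation}
So $F$ lies in the lattice with basis $(e_g,\mu_g)$, $g\in S$, and $(0,-\al)$, $\al\in J$. The map $\pi$ sends this basis bijectively to $C$, which is part of a basis of $\Lambda(\bo)$. We conclude by Lemma \ref{transfer}.
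\end{proof}

\section{The toric ideal of $\mc P_\la$}\label{toric}

We begin with a well-known consequence of the Bia\l ynicki-Birula decomposition.

\begin{lem}\label{source}
Let $\C^*$ act on a finite-dimensional space $U=\bigoplus_eU_e$, with weight $e$ on $U_e$. Let $X\subseteq\mathbb P(U)$ be a nonempty, smooth, connected, locally closed, invariant subvariety such that $\lim_{t\to0}tP\in X$ for all $P\in X$. For a connected component $F$ of the fixed locus, define $e(F)$ by $F\subseteq\mathbb P(U_{e(F)})$. Then exactly one component minimizes $e(F)$, and it is the only one along which the tangent weights of $X$ are all nonnegative.
\end{lem}

\begin{proof}
Let $e_0$ be the least $e$ such that the $U_e$-component does not vanish identically on $X$. Let $X^\circ$ be the open set where the $U_{e_0}$-component is nonzero. As $X$ is irreducible, $X^\circ$ is dense and irreducible. The limit map is a morphism from $X^\circ$ onto $F_0=X\cap\mathbb P(U_{e_0})$. So $F_0$ is a single component, and the others have $e(F)>e_0$. By \cite[\S4]{BB}, the set of points whose limit lies in $F$ has dimension equal to the number of nonnegative tangent weights along $F$. This set is $X^\circ$ for $F=F_0$, and is disjoint from $X^\circ$ otherwise.
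\end{proof}

We call $F_0$ the \emph{source} of $X$.

\begin{pro}\label{standard}
There are functions $H_\la,N_\la\colon\Wt(\la)\to\Z$, one pair for each dominant weight $\la$, with the following properties. For dominant weights $\la_1,\dots,\la_d$ and a tuple $\mathbf x=(x_1,\dots,x_d)$ with $x_a\in\Wt(\la_a)$, put
$$
\kappa(\mathbf x)=\Big(\sum_aH_{\la_a}(x_a),\ N_{\la_1}(x_1),\dots,N_{\la_d}(x_d)\Big),
$$
and order these vectors lexicographically. Then:
\begin{enumerate}
\item among the tuples with the same sum as $\mathbf x$, exactly one minimizes $\kappa$; we call it \emph{standard};
\item $\mathbf x$ is standard if and only if, for all $a<b$, the pair $(x_a,x_b)$ is standard for $(\la_a,\la_b)$.
\end{enumerate}
\end{pro}

\begin{proof}
Assume first that $\Phi$ is simply laced. Let $\C^*$ act on $\M(\la,x)$ by multiplying $B$, $\imath$ and $\jmath$ by $t$. If a triple $P$ represents a fixed point, there is a unique homomorphism $g\colon\C^*\to G_V$ with $tP=g(t)P$. Define $\deg P$ by $\det g(t)=t^{\deg P}$.

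The affine quotient is contracted to a point as $t\to0$, so by (Q1) all limits exist in $\M(\la,x)$. Take the embedding of (Q1), with coordinates that are weight vectors. A coordinate that does not vanish at $P$ has weight $r\deg P$. By (Q2) and Lemma \ref{source}, for $x\in\Wt(\la)$ there is a unique fixed component $F(\la,x)$ on which $\deg$ is minimal. We let $H_\la(x)$ be this minimum, and put $N_\la(x)=\dim V=\sum_ic_i(\la-x)$.

We may assume $d\ge2$. Let $\la=\sum_a\la_a$, let $z=\sum_ax_a$, and write $D=\bigoplus_aD^a$ as in (Q4). The torus $T=\C^*\times(\C^*)^d$ acts on $X=\M(\la,z)$ by
$$
(t,u)(B,\imath,\jmath)=(tB,\ t\,\imath u,\ t\,u^{-1}\jmath),
$$
where $u$ is the scalar $u_a$ on $D^a$. By (Q4), its fixed points are the direct sums $P=P^1\oplus\dots\oplus P^d$ of $\C^*$-fixed points $P^a\in\M(\la_a,y_a)$, where $\sum_ay_a=z$. Let $P^a$ have underlying space $V^a$ and homomorphism $g^a$. Then $(t,u)$ acts on the triple $P$ as the element $\bigoplus_au_ag^a(t)$ of $G_V$, whose determinant is
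\begin{equation}\label{det}
t^{\sum_a\deg P^a}\prod_au_a^{N_{\la_a}(y_a)}.
\end{equation}

Choose integers $s_0\gg s_1\gg\dots\gg s_d>0$, and restrict the action to the subgroup $(t^{s_0},t^{s_1},\dots,t^{s_d})$. If $(s_0,\dots,s_d)$ avoids finitely many hyperplanes, this subgroup has the same fixed points as $T$. It acts on triples with the positive weights $s_0$ and $s_0\pm s_a$, so again all limits exist. By \eqref{det}, the number $e(F)$ of Lemma \ref{source}, for the component through $P$, is a fixed positive multiple of
$$
s_0\sum_a\deg P^a+\sum_as_aN_{\la_a}(y_a).
$$
There are finitely many components. So, for sufficiently large ratios $s_a/s_{a+1}$, these numbers are ordered as the vectors $(\sum_a\deg P^a,N_{\la_1}(y_1),\dots,N_{\la_d}(y_d))$ are lexicographically. By (Q2) and Lemma \ref{source}, a single component attains the minimum. This proves (1), and shows that $\mathbf x$ is standard if and only if $\prod_aF(\la_a,x_a)$ is the source of $X$.

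We choose the $s_a$ so that the same conclusion holds for each of the varieties $\M(\la_a+\la_b,x_a+x_b)$, $a<b$, with the subgroup $(t^{s_0},t^{s_a},t^{s_b})$. Take $P^a\in F(\la_a,x_a)$. At $P=\bigoplus_aP^a$, the complex in (Q3) is the direct sum, over all $a,b\in[d]$, of complexes
\begin{multline*}
\Hom_0(V^a,V^b)\to\Hom_1(V^a,V^b)\oplus\Hom_0(D^a,V^b)\oplus\Hom_0(V^a,D^b)\\
\to\Hom_0(V^a,V^b).
\end{multline*}
Let $T^{ab}$ be the middle cohomology of this summand. Together with the action of our subgroup, it depends only on $P^a$, $P^b$, $s_0$, $s_a$ and $s_b$. Thus the tangent space of $X$ at $P$ is $\bigoplus_{a,b}T^{ab}$, while that of $\M(\la_a+\la_b,x_a+x_b)$ at $P^a\oplus P^b$ is
$$
T^{aa}\oplus T^{ab}\oplus T^{ba}\oplus T^{bb}.
$$
The former has no negative weights if and only if none of the latter does. By Lemma \ref{source}, this proves (2).

For arbitrary $\Phi$ we use folding. There is a simply laced system $\wt\Phi$ with a diagram automorphism $\sigma$, whose orbits consist of pairwise orthogonal simple roots, such that $E$ is the fixed space of $\sigma$ and $\Pi$ is the set of sums of the orbits. Indeed $B_n,C_n,F_4,G_2$ arise in this way from $A_{2n-1},D_{n+1},E_6,D_4$. If $\al\in\Pi$ is the sum of the orbit of $\wt\al$, then $(x,\al^\vee)=(x,\wt\al^\vee)$ for $x\in E$, and $s_\al$ is the restriction of the product of the reflections in the orbit. Hence the notions of weight, of dominance and of the order $\le$ on $E$ are the same for the two systems. It follows that
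$$
\Wt_\Phi(\la)=\Wt_{\wt\Phi}(\la)\cap E,
$$
since both sets are $W$-stable and have the same dominant elements.

We restrict $H_\la$ and $N_\la$ from $\wt\Phi$ to this set. For $\la\in E$, both functions are $\sigma$-invariant on $\Wt_{\wt\Phi}(\la)$. Indeed, relabelling the nodes by $\sigma$ only changes the signs $\varepsilon_{ij}$, and this is undone by changing the signs of some $B_{ij}$. By uniqueness, a standard tuple for $\wt\Phi$ whose sum lies in $E$ is fixed by $\sigma$, so all its entries lie in $E$. Thus (1) holds for $\Phi$, and a tuple is standard for $\Phi$ if and only if it is standard for $\wt\Phi$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
To the variable $X_p$, $p=(e_a,x)$, attach the number $H_{\la_a}(x)$ and the \emph{label} $(a,N_{\la_a}(x))$. Order labels lexicographically, and list the factors of each monomial by weakly increasing label. We compare monomials first by degree, then by the sum of the numbers $H$, then lexicographically by their sequences of labels, and finally by any fixed term order. This defines a term order $\prec$. Indeed, in the third comparison the smaller monomial is the one with the larger multiplicity at the first label where the multiplicities differ, and this is preserved by multiplication.

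Call two monomials \emph{equivalent} if they have the same image in $\Bbbk[\bl]$. The toric ideal is spanned by the differences of equivalent monomials. So its initial ideal is spanned by the monomials that are not $\prec$-minimal in their class. If $M$ has the list of factors $(e_{a_1},x_1),\dots,(e_{a_r},x_r)$, then the sequence $a_1\le\dots\le a_r$ and the sum of the $x_i$ depend only on the class of $M$. We regard $\mathbf x(M)=(x_1,\dots,x_r)$ as a tuple for $(\la_{a_1},\dots,\la_{a_r})$. For equivalent monomials,
\begin{equation}\label{order}
\kappa(\mathbf x(M))<\kappa(\mathbf x(M'))\quad\Longrightarrow\quad M\prec M'.
\end{equation}

Let $M$ belong to the initial ideal. By \eqref{order} and Proposition \ref{standard}(1), $\mathbf x(M)$ is not standard. By Proposition \ref{standard}(2), some pair $(x_i,x_j)$ with $i<j$ is not standard. Let $(x',x'')$ be the standard pair with the same sum. Its labels are weakly increasing, since otherwise $a_i=a_j$ and exchanging its entries would decrease $\kappa$. Hence
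$$
X_{(e_{a_i},x_i)}X_{(e_{a_j},x_j)}-X_{(e_{a_i},x')}X_{(e_{a_j},x'')}
$$
is an element of the toric ideal whose leading term is the first one, and this term divides $M$. The quadratic binomials of the toric ideal therefore form a Gr\"obner basis.
\end{proof}

\section{Some remarks on flag triangulations and torus orbits}\label{remarks}

In general the initial ideal of Section \ref{toric} is not squarefree, and we do not claim that the triangulation of Section \ref{tri} is flag. In types $A$ and $B$ a single construction has both properties.

\begin{pro}\label{flag}
If all components of $\Phi$ are of type $A$ or $B$, then $\mc A(\bl)$ has a unimodular flag height function.
\end{pro}

\begin{proof}
We follow the proof of Theorem \ref{main1}. If $\Phi$ is irreducible of type $A$ or $B$, then so is $\Phi'$, unless it is empty. By the statements on flagness in Lemma \ref{transfer} and Proposition \ref{fund}, it suffices to show that the collection of lower faces in that proof is flag.

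The roots of level $1$ form a chain, so $\Phi_\zeta$ has rank at most $1$ for admissible $\zeta$. Hence a maximal cell of $h_0$ has at most $n+1$ points in $\mc D=\mc D_0$. It is therefore a basis containing $\mc R$, and $h$ has the same cells as $h_0$. The cells containing $\mc R$ come from the vectors $\zeta=\zeta_0+t\breve\omega_1$, $t\in\R$. For $g\in\mc D$, the values of $t$ for which $\mu_g$ maximizes $(\zeta,-)$ on its $W$-orbit form an interval. A subset of $\mc D$ lies in a cell if and only if these intervals have a common point, and this holds as soon as they meet pairwise. By \eqref{lower}, the maximal lower faces are the sets $\{(e_g,x)\in\wt{\mc A}\mid g\in S\}$, where $S\cup\mc R$ is a maximal cell. So the collection of lower faces is flag.
\end{proof}

We do not know whether Proposition \ref{flag} holds in the other types.

\begin{cor}
Let $G$ be a simply connected complex semisimple group, and let $G/P\subseteq\mathbb P(V_\la)$ be the closed orbit. The closure of the orbit of a general point of $G/P$ under a maximal torus has a Koszul homogeneous coordinate ring. In particular, its ideal is generated by linear forms and quadrics.
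\end{cor}

\begin{proof}
The variety $G/P$ is irreducible and spans $\mathbb P(V_\la)$. So a general point has a nonzero component $v_x$ in the weight space of each $x\in\Wt(\la)$. The orbit closure lies in the projective space spanned by the $v_x$, where its ideal is the toric ideal of $\mc A(\la)$. Now apply Theorem \ref{main2}.
\end{proof}

\begin{rem}\label{limits}
Both theorems fail for general lattice polytopes with edges parallel to roots. The tetrahedron with vertices $(0,0,0)$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ has edges parallel to roots of $B_3$, and has no unimodular triangulation with respect to $Q=\Z^3$. In type $A$, there are matroid polytopes whose toric ideals have no quadratic Gr\"obner basis \cite{BCLLM,DFMR}. Our arguments do not address the question of \cite{GS} for special ample polytopes that are not weight polytopes.
\end{rem}

\end{document}
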